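\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\Bad}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diag}{diag}

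\title[The two-variable cosine formula]{The two-variable cosine formula in metric measure spaces with lower Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Alexandrov's angle between geodesics in $\RCD(K,N)$ spaces. We prove that it exists, with a H\"older rate, whenever one of the two geodesics extends beyond the vertex. This answers a question of Han and Mondino. We then show that at almost every point all pairs of geodesics have an angle, and that in the noncollapsed case the exceptional set has Hausdorff dimension at most $N-2$. For every $N\geq3$ this bound is attained by a Ricci limit space all of whose points are regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\gamma,\eta$ be two geodesics issuing from a point $x$ of a metric space $(X,\d)$. In this paper, geodesics in $X$ are minimizing and have unit speed. The Euclidean law of cosines assigns to the triangle $\gamma_s\,x\,\eta_t$ the number
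\[
c_{\gamma,\eta}(s,t):=\frac{s^2+t^2-\d^2(\gamma_s,\eta_t)}{2st}.
\]
Following Alexandrov, we say that the angle $\angle\gamma x\eta\in[0,\pi]$ \emph{exists} if
\begin{equation}\label{eq:angle}
\cos\angle\gamma x\eta:=\lim_{s,t\downarrow0}c_{\gamma,\eta}(s,t)
\end{equation}
exists, with no restriction on the ratio $s/t$. We write $\Bad(X)$ for the set of points $x$ at which some pair of geodesics has no angle. Under a lower bound on the sectional curvature $\Bad(X)$ is empty, by monotonicity of comparison angles. Our goal is to understand what remains true under a lower bound on the Ricci curvature.

Let us review what is known. For every $N\geq3$, Colding and Naber \cite{CN13} built a noncollapsed $N$-dimensional Ricci limit space with a regular point at which not even the one-variable limit $\lim_{t\downarrow0}c_{\gamma,\eta}(t,t)$ exists. In the positive direction, Honda \cite[Theorem 1.2]{Ho} proved that on Ricci limit spaces the one-variable limit exists if \emph{both} geodesics extend beyond $x$. Recently, Honda and Zhang \cite{HZ} obtained existence and H\"older continuity of angles in the presence of a positive injectivity radius.

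For general $\RCD(K,N)$ spaces, Han and Mondino \cite{HM} fixed two points $p,q$ and considered the geodesics $\gamma^{xp},\gamma^{xq}$ from $x$ to $p$ and $q$. They proved that for $\mm$-a.e.\ $x$ the one-variable limit exists and equals $\cos\angle pxq=\la\nabla\d_p,\nabla\d_q\ra(x)$. They noted that their argument also covers $s/t$ in a compact subset of $(0,\infty)$, and left the validity of \eqref{eq:angle} as an open problem, even for Ricci limit spaces. Our first result solves this problem. It is a pointwise statement, and only one geodesic has to be extendable.

\begin{theorem}[Two-variable cosine formula]\label{thm:A}
Let $\ms$ be an $\RCD(K,N)$ space, $1<N<\infty$. Let $\eta:[-\ell,\ell]\to X$ be a geodesic with $K\ell^2\geq-1$, and let $\gamma$ be any geodesic issuing from $x=\eta_0$. Then $\angle\gamma x\eta$ exists. Moreover, there are $C,\alpha>0$, depending only on $N$, such that
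\[
|c_{\gamma,\eta}(s,t)-\cos\angle\gamma x\eta|\leq C\Big(\frac{\max\{s,t\}}{\ell}\Big)^{\alpha}
\]
for all $s,t\in(0,\ell]$ with $s$ in the domain of $\gamma$.
\end{theorem}

The condition $K\ell^2\geq-1$ can always be met by shortening $\eta$. For fixed $p,q$ and $\mm$-a.e.\ $x$ the geodesics $\gamma^{xp},\gamma^{xq}$ extend beyond $x$ \cite[Section 4]{HM}. Hence, for $\mm$-a.e.\ $x$,
\[
\angle pxq=\lim_{s,t\downarrow0}\arccos\frac{s^2+t^2-\d^2(\gamma^{xp}_s,\gamma^{xq}_t)}{2st}.
\]
By the example of \cite{CN13}, the remaining extendability assumption cannot be dropped. We also obtain the first variation formula at every interior point of a geodesic (Corollary \ref{cor:first}).

In \cite{HM} the exceptional set depends on $p$ and $q$. The next theorem gives one small set which works for all geodesics, extendable or not.

\begin{theorem}[Size of the exceptional set]\label{thm:B}
Let $\ms$ be an $\RCD(K,N)$ space, $1<N<\infty$. Then $\Bad(X)$ is $\mm$-negligible. If $X$ is noncollapsed, i.e.\ $\mm=\HH^N$, then
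\[
\dim_\HH\Bad(X)\leq N-2 .
\]
\end{theorem}

The space is allowed to have boundary. For $N=2$ noncollapsed spaces are Alexandrov surfaces \cite{LS}, so $\Bad(X)=\emptyset$. For $N\geq3$, the product of the three-dimensional example of \cite{CN13} with $\R^{N-3}$ has an exceptional set of dimension $N-3$. It turns out that $N-2$ is the right value, even in the absence of singular points.

\begin{theorem}[Sharpness]\label{thm:C}
For every integer $N\geq3$ there is a noncollapsed limit $X$ of complete Riemannian $N$-manifolds with a uniform lower Ricci bound such that every tangent cone of $X$ is $\R^N$ and
\[
\dim_\HH\Bad(X)=N-2 .
\]
Even the one-variable cosine formula fails on a set of dimension $N-2$.
\end{theorem}

Let us comment on the proofs and on their sources. The main difficulty in Theorem \ref{thm:A} is that Bochner's inequality only bounds Hessians in an integral sense, whereas a prescribed geodesic is typically a null set. For pointwise Hessian bounds, the passage to every geodesic is treated in \cite{OAI}. Here we use Lemma \ref{lem:transport}, which averages along the given geodesic with the heat kernel. It is a quantitative form of the perturbation argument used in \cite[Section 3]{HM}. Deriving a Pythagorean formula from a Hessian bound is an idea of Cheeger and Colding \cite{CC96}, and the heat flow approximation of distance functions comes from Colding and Naber \cite{CN12} (see Deng \cite{De} for $\RCD$ spaces). In Theorem \ref{thm:B} we use a simple substitute for the transformation theorems of \cite{CJN,BNS}.

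In Theorem \ref{thm:C}, angles are destroyed by slowly twisting the small spheres around a point, as in \cite{CN13}. The problem is to do so at very many points. We place the twists along a conical edge, whose singularity pays for them and disappears in the limit. The recent preprint \cite{Mix} concerns a related phenomenon: Cantor sets of positive dimension, in three-dimensional limit spaces, at whose points the tangent cone is not unique. Such points are singular, while our space has no singular points.

\section{Preliminaries}\label{sec:prel}

\subsection{Metric measure spaces}
Throughout, $\ms$ is an $\RCD(K,N)$ space with $1<N<\infty$ and full support, not reduced to a point. This is equivalent to the $\RCD^*(K,N)$ condition used in \cite{HM}, see \cite{CM,Li}. Such a space is proper and geodesic, and it satisfies the Bishop--Gromov inequality and a local Poincar\'e inequality \cite{Ra}. We write $\d_y:=\d(y,\cdot)$, and $\lip f$ for the local Lipschitz constant. If a Lipschitz function satisfies $|\nabla f|\leq L$ a.e.\ on an open set, then $\lip f\leq L$ everywhere on that set.

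Every $f$ in the domain $D(\Delta)$ of the $L^2$ Laplacian has a Hessian in $L^2$. For Lipschitz $f,g\in D(\Delta)$ the function $\la\nabla f,\nabla g\ra$ is Sobolev, and by \cite{Gi}
\begin{equation}\label{eq:prod}
|\nabla\la\nabla f,\nabla g\ra|\leq|\Hess f||\nabla g|+|\Hess g||\nabla f|.
\end{equation}

\subsection{Heat flow and optimal transport}
In this subsection and in Sections \ref{sec:hess} and \ref{sec:cos} we take $K=-1$. There, $C$, $c$ and the constants in $O(\cdot)$ depend only on $N$. Let $P_\tau$ be the heat flow, defined pointwise through the heat kernel $p_\tau$, and let $0<\tau,T\leq1$.

\begin{itemize}
\item[(H1)] For Lipschitz $f$, one has $\lip(P_\tau f)^2\leq e^{2\tau}P_\tau|\nabla f|^2$ everywhere \cite{AGS}.

\item[(H2)] The space-time Wasserstein contraction of \cite{EKS} gives
\[
P_\tau(\d_y^2)(z)\leq e^{C\tau}\d^2(y,z)+C\tau.
\]
In particular $|P_\tau f-f|\leq C\Lip(f)\sqrt\tau$, and the measure $p_\tau(z,\cdot)\mm$ gives mass at most $C\tau/r^2$ to $X\setminus B_r(z)$.

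\item[(H3)] By \cite{JLZ},
\[
c\,e^{-\d^2(y,z)/3\tau}\leq\mm(B_{\sqrt\tau}(z))\,p_\tau(z,y)\leq C e^{-\d^2(y,z)/5\tau}.
\]

\item[(H4)] Let $v$ be Lipschitz with compact support. The Bochner inequality with Hessian term \cite{Sa,Gi}, integrated along $\tau\mapsto e^{-2\tau}P_{T-\tau}|\nabla P_\tau v|^2$, gives
\[
e^{-2T}|\nabla P_Tv|^2+2\int_0^Te^{-2\tau}P_{T-\tau}|\Hess P_\tau v|^2\,\d\tau\leq P_T|\nabla v|^2\quad\mm\text{-a.e.}
\]

\item[(H5)] Let $A\subset B_5(y)$ with $\mm(A)>0$. The Wasserstein geodesic $(\mu_t)$ from $\mm(A)^{-1}\mm|_A$ to $\delta_y$ satisfies $\mu_t\leq C(1-t)^{-N}\mm(A)^{-1}\mm$ by the measure contraction property, see \cite{GRS}. By the second order differentiation formula \cite{GT}, for $f\in D(\Delta)$ the function $\varphi(t)=\int f\,\d\mu_t$ is $C^2$ on $[0,1)$, and
\[
\varphi'(0)=-\int\la\nabla f,\nabla\tfrac12\d_y^2\ra\,\d\mu_0,\qquad|\varphi''(t)|\leq25\int|\Hess f|\,\d\mu_t .
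\]
\end{itemize}

\subsection{Tangent cones and harmonic functions}\label{ss:tan}
We call $x\in X$ a \emph{flat point of rank $k\geq1$} if the measured tangent cone at $x$ is unique and equals $\R^k$ or $\R^k\times[0,\infty)$, pointed at the origin, with a multiple of the Lebesgue measure. By \cite{MN}, $\mm$-a.e.\ point is flat. If $\mm=\HH^N$, all points outside the stratum $\mathcal S^{N-2}$ are flat \cite[Theorem 1.4]{BNS}, and $\dim_\HH\mathcal S^{N-2}\leq N-2$ \cite{DPG}.

Harmonic functions are locally Lipschitz \cite{Ji}. After multiplication by a good cut-off function \cite{MN}, they become Lipschitz elements of $D(\Delta)$. Along a pointed measured Gromov--Hausdorff converging sequence of $\RCD(K,N)$ spaces we use the following facts from \cite{AH}.
\begin{itemize}
\item Harmonic functions on $B_R$ with bounded $W^{1,2}$ norms subconverge to a harmonic function. The convergence is weak in $W^{1,2}(B_R)$, and strong in $W^{1,2}$ on smaller balls.
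\item A harmonic function on the limit is, on smaller balls and along a subsequence, a strong $W^{1,2}$ limit of harmonic functions.
\end{itemize}

\section{Functions with small Hessian along a prescribed geodesic}\label{sec:hess}

The first lemma expresses the increment of a function along a geodesic through quantities which only need to be known almost everywhere.

\begin{lemma}\label{lem:transport}
Let $\sigma:[0,L]\to X$ be a geodesic with $L\leq2$. Let $\eps\in(0,1]$ and $\tau=\eps^4$, and let $b$ be a $1$-Lipschitz function with $b(\sigma_L)-b(\sigma_0)\geq L-\eps^2$. Then, for every Lipschitz function $g$,
\[
\Big|g(\sigma_L)-g(\sigma_0)-\int_0^LP_\tau\la\nabla b,\nabla g\ra(\sigma_s)\,\d s\Big|\leq C\Lip(g)\,\eps .
\]
\end{lemma}

\begin{proof}
Assume $\Lip(g)=1$ and let $\lambda=\pm\eps$. By (H1),
\[
\lip P_\tau(b+\lambda g)\leq e^\tau\big(1+2\lambda P_\tau\la\nabla b,\nabla g\ra+\lambda^2\big)^{1/2}\leq1+\lambda P_\tau\la\nabla b,\nabla g\ra+C\eps^2 .
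\]
By (H2), the increment of $P_\tau(b+\lambda g)$ along $\sigma$ is at least $L+\lambda(g(\sigma_L)-g(\sigma_0))-C\eps^2$. Integrate the displayed inequality along $\sigma$ and divide by $\eps$. The two signs of $\lambda$ give the claim.
\end{proof}

In the next two statements $x\in X$ and $\delta>0$ are fixed, and
\begin{equation}\label{eq:hyp}
f\in D(\Delta),\qquad\Lip(f)\leq1,\qquad\fint_{B_5(x)}|\Hess f|\,\d\mm\leq\delta .
\end{equation}
Both statements are trivial unless $\delta$ is small, which we assume in the proofs.

\begin{lemma}\label{lem:taylor}
For every $y\in\bar B_1(x)$, the function $F_y:=\la\nabla f,\nabla\frac12\d_y^2\ra-(f-f(y))$ satisfies
\[
\fint_{B_4(x)}|F_y|\,\d\mm\leq C\delta^{1/(N+1)} .
\]
\end{lemma}

\begin{proof}
Let $A\subset B_4(x)$ have positive measure, and take $\mu_t,\varphi$ as in (H5). The measures $\mu_t$ are concentrated on $B_5(x)$, and $\varphi$ is $5$-Lipschitz on $[0,1]$. Moreover $\int F_y\,\d\mu_0=\varphi(1)-\varphi(0)-\varphi'(0)$. We use Taylor's formula on $[0,1-\kappa]$ and the Lipschitz bound on $[1-\kappa,1]$ to get
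\[
\Big|\int_AF_y\,\d\mm\Big|\leq C\kappa\,\mm(A)+C\kappa^{-N}\delta\,\mm(B_5(x)).
\]
Now take $\kappa=\delta^{1/(N+1)}$ and $A=B_4(x)\cap\{\pm F_y>0\}$.
\end{proof}

\begin{proposition}\label{prop:key}
Assume \eqref{eq:hyp} and set $\alpha_0:=\frac1{(N+1)(4N+3)}$.
\begin{itemize}
\item[(i)] For every geodesic $\sigma:[0,L]\to\bar B_1(x)$ and every $s\in[0,L]$,
\[
\Big|f(\sigma_s)-f(\sigma_0)-\frac sL\big(f(\sigma_L)-f(\sigma_0)\big)\Big|\leq C\delta^{\alpha_0}.
\]
\item[(ii)] Let $\eta:[0,1]\to X$ be a geodesic with $\eta_0=x$ and $|f(\eta_t)-f(x)-t|\leq\delta$ for all $t$. Then, for all $y\in\bar B_1(x)$ and $t\in[0,1]$,
\[
\big|\d^2(y,\eta_t)-\d^2(y,x)-t^2+2t(f(y)-f(x))\big|\leq C\delta^{\alpha_0}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Set $\kappa=\delta^{\alpha_0}$, $\eps=\kappa^2$ and $\tau=\eps^4=\kappa^8$. By (H3), Bishop--Gromov and Lemma \ref{lem:taylor}, for $y,z\in\bar B_1(x)$ we have
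\begin{equation}\label{eq:PF}
P_\tau\big(|F_y|\mathbf 1_{B_4(x)}\big)(z)\leq C\tau^{-N/2}\delta^{1/(N+1)}=C\kappa^3 .
\end{equation}

(i) The case $s\leq2\kappa$ is trivial. Otherwise, let $y=\sigma_0$ and
\[
g:=\frac{f-f(y)}{\max\{\d_y,\kappa\}}.
\]
This function is $2/\kappa$-Lipschitz, and $\la\nabla\d_y,\nabla g\ra=F_y/\d_y^2$ a.e.\ on $\{\d_y>\kappa\}$. For $s'\in[s,L]$, the ball $B_\kappa(\sigma_{s'})$ is contained in $B_4(x)\cap\{\d_y>\kappa\}$. So \eqref{eq:PF} and (H2) give
\[
|P_\tau\la\nabla\d_y,\nabla g\ra(\sigma_{s'})|\leq C\kappa+C\tau\kappa^{-3}\leq C\kappa .
\]
Lemma \ref{lem:transport}, applied on $[s,L]$ with $b=\d_y$, yields $|g(\sigma_L)-g(\sigma_s)|\leq C\kappa$. Multiplying by $s$ we obtain (i).

(ii) Let $g:=\frac12\min\{\d_y,5\}^2$. On $B_4(x)$ we have $\la\nabla f,\nabla g\ra=F_y+f-f(y)$. Thus \eqref{eq:PF} and (H2) give
\[
P_\tau\la\nabla f,\nabla g\ra(\eta_s)=f(\eta_s)-f(y)+O(\kappa)=s+f(x)-f(y)+O(\kappa).
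\]
Since $\delta\leq\eps^2$, we can apply Lemma \ref{lem:transport} to $\eta|_{[0,t]}$ with $b=f$. This gives (ii).
\end{proof}

We will apply Proposition \ref{prop:key} at all small scales and add up the errors.

\begin{definition}
A Lipschitz map $u:X\to\R^k$ is \emph{$\beta$-affine at $x$} if there are $C_0,r_0>0$ such that, for all $r\leq r_0$, all geodesics $\sigma:[0,L]\to\bar B_r(x)$ and all $s\in[0,L]$,
\[
\Big|u(\sigma_s)-u(\sigma_0)-\frac sL\big(u(\sigma_L)-u(\sigma_0)\big)\Big|\leq C_0r^{1+\beta}.
\]
\end{definition}

\begin{lemma}\label{lem:slope}
Let $u$ be $\beta$-affine at $x$, with $\beta\in(0,1]$. If $\sigma:[0,L]\to X$ is a geodesic, $\rho>0$ and $\d(\sigma_0,x)\leq\rho\leq L\leq r_0/2$, then
\[
\Big|\frac{u(\sigma_\rho)-u(\sigma_0)}{\rho}-\frac{u(\sigma_L)-u(\sigma_0)}{L}\Big|\leq C(\beta)C_0L^\beta .
\]
In particular, along every geodesic $\gamma$ issuing from $x$ the limit
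\[
a_\gamma:=\lim_{s\downarrow0}\frac{u(\gamma_s)-u(x)}s
\]
exists, and the difference quotient at $s\leq r_0/2$ is within $C(\beta)C_0s^\beta$ of it.
\end{lemma}

\begin{proof}
Let $\rho\leq s\leq s'\leq\min\{2s,L\}$. Then $\sigma([0,s'])\subset\bar B_{2s'}(x)$, so the difference quotients at $s$ and $s'$ differ by at most $8C_0(s')^\beta$. Sum over $s'=L,L/2,L/4,\dots$
\end{proof}

\section{The cosine formula at interior points of geodesics}\label{sec:cos}

After rescaling, we may assume in Theorem \ref{thm:A} that $\ell=1$ and $K=-1$. We set
\[
u:=1-\d_{\eta_1},\qquad e:=\d_{\eta_1}+\d_{\eta_{-1}}-2\geq0 .
\]
Then $u$ is $1$-Lipschitz, $u(\eta_t)=t$, and $e$ vanishes on $\eta$.

\begin{proposition}\label{prop:dist}
Let $\beta:=\alpha_0/(N+1)$. The function $u$ is $\beta$-affine at $x$, with $r_0=1/100$ and $C_0=C_0(N)$. Moreover, for $r\leq r_0$, $y\in\bar B_r(x)$ and $t\in[0,r]$, one has $e(y)\leq Cr^{1+\beta}$ and
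\begin{equation}\label{eq:P}
\big|\d^2(y,\eta_t)-\d^2(y,x)-t^2+2t\,u(y)\big|\leq Cr^{2+\beta}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1}. Let $v:=(3-\d_{\eta_1})_+$. It has compact support, it equals $u+2$ on $B_1(x)$, and $3-\d_{\eta_1}\leq v\leq1+\d_{\eta_{-1}}$ on $X$. By (H2) and Jensen's inequality, $P_\tau\d_{\eta_{\pm1}}\leq\d_{\eta_{\pm1}}+C\tau$ on $B_{1/2}(x)$. Therefore
\begin{equation}\label{eq:squeeze}
-C\tau\leq P_\tau v-v\leq e+C\tau\quad\text{on }B_{1/2}(x).
\end{equation}
We also get $P_{r^2}e(x)\leq Cr^2$, so $\fint_{B_{2r}(x)}e\,\d\mm\leq Cr^2$ by (H3).

Suppose that $e(y)=\lambda r$ at some $y\in\bar B_r(x)$. Since $e$ is $2$-Lipschitz, we have $\lambda\leq2$ and $e\geq\lambda r/2$ on $B_{\lambda r/4}(y)$. Bishop--Gromov then gives $\lambda^{N+1}\leq Cr$. Hence
\begin{equation}\label{eq:AG}
e\leq Cr^{1+1/(N+1)}\quad\text{on }\bar B_r(x).
\end{equation}

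\textbf{Step 2}. Let $T=r^2$ and
\[
H:=\int_{T/4}^{T/2}\fint_{B_{5r}(x)}|\Hess P_\tau v|^2\,\d\mm\,\d\tau .
\]
By (H4) and the lower bound in (H3), $|\nabla P_Tv|^2\leq e^{2T}(1-cH)$ a.e.\ on $B_{5r}(x)$. On the other hand, \eqref{eq:squeeze} gives $P_Tv(\eta_r)-P_Tv(x)\geq r-Cr^2$. It follows that $H\leq Cr$. So for some $\tau\in[T/4,T/2]$ we have
\[
r^2\fint_{B_{5r}(x)}|\Hess P_\tau v|^2\,\d\mm\leq Cr .
\]
The function $f:=e^{-\tau}P_\tau v\in D(\Delta)$ is $1$-Lipschitz. By \eqref{eq:squeeze} and \eqref{eq:AG}, $|f-u-2|\leq Cr^{1+1/(N+1)}$ on $\bar B_r(x)$. Thus, in the space $(X,\d/r,\mm)$, the function $f/r$ satisfies the assumptions of both parts of Proposition \ref{prop:key} with $\delta=Cr^{1/(N+1)}$. Scaling back gives the claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $a=a_\gamma\in[-1,1]$ be given by Lemma \ref{lem:slope}, and write $c=c_{\gamma,\eta}$. Set
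\[
R=\max\{s,t\},\qquad\mu=\min\{s,t\},\qquad D=\d(\gamma_s,\eta_t),\qquad\kappa=R^{\beta/2}.
\]
We show that $|c(s,t)-a|\leq C\kappa$. We may assume $R\leq r_0/4$.

\textbf{Step 1}. Comparable sides. By \eqref{eq:P} with $y=\gamma_s$, and by Lemma \ref{lem:slope},
\begin{equation}\label{eq:comp}
|c(s,t)-a|\leq CR^{1+\beta}/\mu .
\end{equation}
This settles the case $\mu\geq\kappa R/2$. From now on we assume $\rho:=\mu/\kappa<R/2$. Since $|R-D|\leq\mu$, we have
\begin{equation}\label{eq:thin}
c(s,t)=\frac{R-D}{\mu}+O\Big(\frac\mu R\Big).
\end{equation}
So it remains to prove that $R-D=(a+O(\kappa))\mu$.

\textbf{Step 2}. The lower bound. Shorten the longer of the two sides to length $\rho$, and let $D'$ be the new third side. The triangle inequality gives $R-D\geq\rho-D'$. We apply \eqref{eq:comp} and \eqref{eq:thin} to the new triangle. As $\rho^{1+\beta}/\mu\leq\kappa$ and $\mu/\rho=\kappa$, we get $\rho-D'\geq(a-C\kappa)\mu$.

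\textbf{Step 3}. The upper bound. If $s\leq t$, then
\[
R-D=u(\eta_t)-\d(\gamma_s,\eta_t)\leq u(\gamma_s)\leq(a+C\kappa)s .
\]
If $t<s$, let $\sigma$ be a geodesic from $\eta_t$ to $\gamma_s$. Its length satisfies $\rho\leq D\leq2R$, so $y:=\sigma_\rho$ is defined. The difference quotient of $u$ over the whole of $\sigma$ is $(u(\gamma_s)-t)/D=a+O(\kappa)$. By Lemma \ref{lem:slope}, $u(y)=(a+O(\kappa))\rho$. Now \eqref{eq:P} with $r=2\rho$ gives
\begin{equation}\label{eq:upper}
\d(x,y)-\rho\leq\frac{\d^2(x,y)-\rho^2}{2\rho}\leq t\,\frac{u(y)}{\rho}+C\rho^{1+\beta}.
\end{equation}
The right hand side is at most $(a+C\kappa)t$. Finally, $s\leq\d(x,y)+D-\rho$, and therefore $R-D\leq(a+C\kappa)\mu$.

This proves the theorem, with $\cos\angle\gamma x\eta=a_\gamma$ and $\alpha=\beta/2$.
\end{proof}

\begin{corollary}[First variation formula]\label{cor:first}
Let $\eta$ be a geodesic in an $\RCD(K,N)$ space having $x=\eta_0$ as an interior point.
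\begin{itemize}
\item[(i)] If $q=\eta_T$ with $T>0$, then for every geodesic $\gamma$ issuing from $x$,
\[
\lim_{s\downarrow0}\frac{\d(q,\gamma_s)-\d(q,x)}s=-\cos\angle\gamma x\eta .
\]
\item[(ii)] For every $p\neq x$,
\[
\lim_{t\downarrow0}\frac{\d(p,\eta_t)-\d(p,x)}t=-\max_\gamma\,\cos\angle\gamma x\eta ,
\]
where $\gamma$ ranges over the geodesics from $x$ to $p$.
\end{itemize}
\end{corollary}

\begin{proof}
We keep the normalization above, with $T\geq1$. The triangle inequality gives $-u-e\leq\d_q-T\leq-u$. Since $e(\gamma_s)=o(s)$, (i) follows.

For (ii), let $\gamma$ join $x$ to $p$. Then $\d(p,x)-\d(p,\eta_t)\geq s-\d(\gamma_s,\eta_t)$. By \eqref{eq:thin} and Theorem \ref{thm:A}, the lower limit of $(\d(p,x)-\d(p,\eta_t))/t$ is at least $a_\gamma$.

Conversely, let $t_i\downarrow0$ and let $\sigma^i$ be geodesics from $\eta_{t_i}$ to $p$. Along a subsequence they converge to a geodesic $\gamma$ from $x$ to $p$. Fix $\kappa\in(0,1)$ and set $\rho_i=t_i/\kappa$, $y_i=\sigma^i_{\rho_i}$. We apply Lemma \ref{lem:slope} to $\sigma^i|_{[0,L]}$, and let first $i\to\infty$ and then $L\downarrow0$. This gives $u(y_i)/\rho_i\to a_\gamma+\kappa$. By \eqref{eq:upper},
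\[
\d(p,x)-\d(p,\eta_{t_i})\leq\d(x,y_i)-\rho_i\leq(a_\gamma+\kappa+o(1))\,t_i .
\]
Since $\kappa$ is arbitrary, (ii) follows and the maximum is attained.
\end{proof}

\section{The size of the exceptional set}\label{sec:size}

Consider the balls with rational radii and centres in a fixed countable dense set. For each such ball $B$, choose a countable $W^{1,2}$-dense subset of the space of Lipschitz functions in $D(\Delta)$ which are harmonic on $B$. Let $\mathcal F$ be the union of these countable sets. Given $x\in X$, we write
\[
E_v(r):=\fint_{B_r(x)}|\nabla v|^2\,\d\mm .
\]

\begin{lemma}\label{lem:three}
Let $x$ be a flat point of rank $k$. There are $u_1,\dots,u_k\in\mathcal F$, harmonic near $x$, and radii $r_i\downarrow0$ with the following property. For every nontrivial linear combination $v$ of $u_1,\dots,u_k$ and every $\eps>0$, one has $E_v(r_i)\geq r_i^\eps$ for all large $i$.
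\end{lemma}

\begin{proof}
Let $Y$ be the tangent cone at $x$. If $Y$ is a half-space, harmonic functions on $Y$ extend harmonically by even reflection. So in both cases, a harmonic function on a ball of $Y$ centred at $0$ has average energy $E(R)=\sum_{j\geq0}c_jR^{2j}$ with $c_j\geq0$. Since $4^j+4^{1-j}-4\geq1$ for all integers $j\geq0$, we get
\[
E(2)+4E(\tfrac12)\geq5E(1).
\]
We claim that for all small $r$ and all $v$ harmonic on $B_{2r}(x)$,
\begin{equation}\label{eq:three}
E_v(2r)\leq2E_v(r)\quad\Longrightarrow\quad E_v(r)\leq2E_v(r/2).
\end{equation}
Otherwise, we normalize a sequence of counterexamples by $E_v(r)=1$, subtract their means and blow up. By Subsection \ref{ss:tan} we obtain a harmonic function on $B_2\subset Y$ with $E(2)\leq2$, $E(1)=1$ and $E(\frac12)\leq\frac12$. This is impossible.

Next, approximate the $k$ harmonic coordinate functions of $Y$. For some small $r$ this gives $k$ harmonic functions on $B_{4r}(x)$ all of whose nontrivial combinations satisfy $E_v(2r)<2E_v(r)$. This condition is open in $W^{1,2}(B_{2r}(x))$. After cutting off and approximating, we may thus take the functions in $\mathcal F$ and harmonic on $B_{2r}(x)$.

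Let $r_i=2^{-i}r$. By \eqref{eq:three}, $E_v(2r_i)\leq2E_v(r_i)$ for all $i$. Hence the blow-ups of $v$ along $r_i$, normalized by $E_v(r_i)=1$, subconverge to entire harmonic functions with $E(2^m)\leq2^m$ for all $m\geq0$. For these $c_j=0$ when $j\geq1$. Thus $E_v(2r_i)/E_v(r_i)\to1$, which implies the lemma.
\end{proof}

\begin{proposition}\label{prop:good}
Let $x$ be a flat point. Assume that for every $f\in\mathcal F$ there is $\beta>0$ such that
\begin{equation}\label{eq:decay}
\limsup_{r\downarrow0}\,r^{2-\beta}\fint_{B_r(x)}|\Hess f|^2\,\d\mm<\infty .
\end{equation}
Then $x\notin\Bad(X)$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. Coordinates. Let $u=(u_1,\dots,u_k)$ be given by Lemma \ref{lem:three}, and let $\beta\leq1$ be such that \eqref{eq:decay} holds for all its components. Set
\[
G_r:=\Big(\fint_{B_r(x)}\la\nabla u_a,\nabla u_b\ra\,\d\mm\Big)_{a,b}.
\]
By \eqref{eq:prod} and the Poincar\'e inequality, $|G_r-G_{r'}|=O(r^{\beta/2})$ for $r/2\leq r'\leq r$. So there is a matrix $G_0$ with $|G_r-G_0|=O(r^{\beta/2})$. A null vector of $G_0$ would give a combination $v$ with $E_v(r)=O(r^{\beta/2})$, contradicting Lemma \ref{lem:three}. After an affine change of $u$ we may therefore assume $G_0={\rm Id}$ and $u(x)=0$.

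By Proposition \ref{prop:key}(i), applied at every small scale, $u$ is $(\alpha_0\beta/2)$-affine at $x$. Thus every geodesic $\gamma$ issuing from $x$ has a slope $a_\gamma\in\R^k$, as in Lemma \ref{lem:slope}.

\textbf{Step 2}. Directions. Along any sequence $r_i\downarrow0$, the maps $u/r_i$ subconverge to a Lipschitz harmonic map on the tangent cone $Y$. Its components are linear and, since $G_0={\rm Id}$, have orthonormal gradients. We choose the identification of the tangent cone with $Y$ so that this map is the projection onto $\R^k$.

A ray in $Y$ is a half-line whose direction lies in $Y$. This direction is determined by its projection $a\in\R^k$: it is $v(a)=a$ if $Y=\R^k$, and $v(a)=(a,\sqrt{1-|a|^2})$ if $Y$ is a half-space. Hence in every such blow-up, $\gamma$ converges to the ray from $0$ with direction $v_\gamma:=v(a_\gamma)$.

\textbf{Step 3}. We claim that $c_{\gamma,\eta}(s_i,t_i)\to\la v_\gamma,v_\eta\ra$ whenever $s_i,t_i\downarrow0$. By symmetry, and passing to subsequences, we may assume that $t_i/s_i$ has a limit in $[1,\infty]$. We blow up at scale $s_i$. If the limit is finite, the claim follows from Step 2.

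If it is infinite, the functions $b_i:=(\d_{\eta_{t_i}}-t_i)/s_i$ subconverge to a $1$-Lipschitz function $b$ on $Y$ with $b(0)=0$. Fix $y\in Y$ and points $y_i\in X$ converging to $y$. The geodesics from $y_i$ to $\eta_{t_i}$ subconverge to a ray from $y$, along which $b$ decreases with unit speed. The difference quotient of $u$ over these whole geodesics tends to $a_\eta$. By Lemma \ref{lem:slope}, the limit ray therefore has direction $v_\eta$. Thus $b(y+\tau v_\eta)=b(y)-\tau$ for all $y\in Y$ and $\tau\geq0$, and consequently
\[
b(z)-b(y)\leq\lim_{\tau\to\infty}\big(|z-y-\tau v_\eta|-\tau\big)=-\la v_\eta,z-y\ra .
\]
Exchanging $y$ and $z$, we find $b=-\la v_\eta,\cdot\ra$. By \eqref{eq:thin},
\[
c_{\gamma,\eta}(s_i,t_i)=-b_i(\gamma_{s_i})+o(1)\to\la v_\eta,v_\gamma\ra .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Z$ be the set of points at which, for some $f\in\mathcal F$, \eqref{eq:decay} fails for every $\beta>0$. By Proposition \ref{prop:good}, $\Bad(X)$ is contained in the union of $Z$ and the set of non-flat points. The latter set was estimated in Subsection \ref{ss:tan}.

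Since $\mathcal F$ is countable and $|\Hess f|^2\in L^1$, the Lebesgue differentiation theorem gives $\mm(Z)=0$. If $\mm=\HH^N$, then $\mm(B_r(x))\geq cr^N$ locally uniformly. At a point of $Z$ we then have, for some $f\in\mathcal F$ and every $\beta>0$,
\[
\limsup_{r\downarrow0}\,r^{-(N-2+\beta)}\int_{B_r(x)}|\Hess f|^2\,\d\mm=\infty.
\]
By the Vitali covering lemma, $\HH^{N-2+\beta}(Z)=0$ for every $\beta>0$.
\end{proof}

\section{Sharpness of the dimension bound}\label{sec:ex}

In this section we prove Theorem \ref{thm:C}. All the work is in dimension three.

\subsection{Axisymmetric metrics}
Consider a metric
\[
e^{2\Phi}(\d x_1^2+\d x_2^2)+e^{2W}(\d\theta+\Theta)^2,
\]
where $\Phi,W$ and the one-form $\Theta$ depend only on $(x_1,x_2)$. We use the orthonormal frame in which $e_1,e_2$ are the normalized horizontal lifts of $\partial_1,\partial_2$, and $e_3=e^{-W}\partial_\theta$. Below, $a,b\in\{1,2\}$ and all derivatives are Euclidean. If $\Theta=0$, the warped product formulas give $\Ric_{a3}=0$ and
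\begin{equation}\label{eq:ric}
\begin{aligned}
e^{2\Phi}\Ric_{ab}&=-(\Delta\Phi+\nabla\Phi\cdot\nabla W)\delta_{ab}-W_{ab}-W_aW_b+\Phi_aW_b+\Phi_bW_a,\\
e^{2\Phi}\Ric_{33}&=-\Delta W-|\nabla W|^2 .
\end{aligned}
\end{equation}
For general $\Theta$, let $F:=e^{W-\Phi}(\partial_1\Theta_2-\partial_2\Theta_1)$. By the standard formulas for circle bundles, one has to add to $e^{2\Phi}\Ric$ the terms
\begin{equation}\label{eq:KK}
-\tfrac12F^2\delta_{ab},\qquad\tfrac12F^2,\qquad\pm\tfrac12e^{\Phi-2W}\partial_{3-a}\big(e^{2W-\Phi}F\big)
\end{equation}
in the entries $ab$, $33$ and $a3$ respectively.

Let $(t,\rho,\theta)$ be cylindrical coordinates on $\R^3$. For a pair of functions $h=(\phi,\psi)$ and a one-form $\Theta$ on the half-plane $\{(t,\rho):\rho>0\}$, we set
\[
g(h,\Theta):=e^{2\phi}(\d t^2+\d\rho^2)+e^{2\psi}\rho^2(\d\theta+\Theta)^2 .
\]
We write $Q(h,\Theta)$ for the matrix $e^{2\phi}\Ric$ in the frame above, and $Q(h):=Q(h,0)$. By \eqref{eq:ric}, $Q(h)$ is the sum of the linear part
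\begin{equation}\label{eq:lin}
\begin{aligned}
L_{11}&=-\Delta\phi-\psi_{tt}-\frac{\phi_\rho}\rho,&\quad L_{22}&=-\Delta\phi-\psi_{\rho\rho}+\frac{\phi_\rho-2\psi_\rho}\rho,\\
L_{12}&=-\psi_{t\rho}+\frac{\phi_t-\psi_t}\rho,&L_{33}&=-\Delta\psi-\frac{2\psi_\rho}\rho,
\end{aligned}
\end{equation}
and of a quadratic expression in $\nabla h$ with constant coefficients. If $h$ depends only on $\rho$, the quadratic part is $\diag(-\phi'\psi',\,\phi'\psi'-\psi'^2,\,-\psi'^2)$. In general,
\begin{equation}\label{eq:sum}
|Q(h+k)-Q(h)-Q(k)|\leq C|\nabla h||\nabla k| .
\end{equation}

We now fix a background with large positive Ricci curvature near the axis. Let
\[
\Lambda:=\log(1/\rho),\qquad w:=\rho^{-2}\Lambda^{-3}.
\]
Let $\omega$ be a smooth nondecreasing function on $(0,\infty)$, constant for large $\rho$ and equal to $1/\Lambda$ on $(0,\rho_0]$. Put $\omega(0)=0$ and $h_0:=(-\omega,-3\omega)$. By \eqref{eq:lin},
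\begin{equation}\label{eq:bg0}
Q(h_0)=\diag\big(D,\ 4D+\omega'/\rho,\ 3D+3\omega'/\rho\big)+O(\omega'^2),\qquad D:=\omega''+\omega'/\rho .
\end{equation}
On $(0,\rho_0]$ we have $D=2w$, $\omega'/\rho=\Lambda w$ and $\omega'^2=w/\Lambda$. We fix $\rho_0$ so small that
\begin{equation}\label{eq:bg}
Q(h_0)\geq w\diag(1,\Lambda,\Lambda)\quad\text{for }0<\rho\leq\rho_0 .
\end{equation}

\begin{definition}
The pair $(h,\Theta)$ is \emph{admissible} if:
\begin{itemize}
\item $m:=h-h_0$ is smooth on the closed half-plane, is bounded together with each of its derivatives, and is constant for $\rho\geq\rho_0$;
\item $\Theta$ is smooth, with compact support in $\{0<\rho<\rho_0\}$;
\item $Q(h,\Theta)\geq0$ for $0<\rho\leq\rho_0$.
\end{itemize}
Its \emph{deficit} is the function $q(t):=(\phi-\psi)(t,0)$. The cone angle along the axis is $2\pi e^{-q}$.
\end{definition}

For an admissible pair, $\Theta=0$ near the axis. By \eqref{eq:lin} and \eqref{eq:sum}, as $\rho\downarrow0$,
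\begin{equation}\label{eq:near}
Q(h)=Q(h_0)+O(1/\rho),\qquad|\nabla h|=o(1/\rho),
\end{equation}
uniformly in $t$. Note that $1/\rho=o(w)$.

\subsection{Three operations}
The first operation reduces the deficit by any prescribed amount.

\begin{lemma}\label{lem:edge}
Let $(h,\Theta)$ be admissible, and let $\chi:\R\to[0,1]$ be smooth with bounded derivatives. There is a smooth $\xi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in a prescribed neighbourhood of $0$, such that $(h+(0,\chi(t)\xi(\rho)),\Theta)$ is admissible.
\end{lemma}

\begin{proof}
Let $\Xi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take $\xi=\Xi(\Lambda)$, where $\Xi(\Lambda):=\Xi_0(\eps\log(\Lambda/\Lambda_0))$ for $\Lambda\geq\Lambda_0$ and $\Xi:=0$ otherwise. Then $\Xi'\geq0$ and $\Lambda\Xi'+\Lambda^2|\Xi''|\leq C\eps$. Hence
\[
|\xi'|\omega'\leq C\eps w,\qquad\xi'^2\leq C\eps\Lambda w,\qquad-\xi''-\frac{2\xi'}\rho=\frac{\Xi'-\Xi''}{\rho^2}\geq-C\eps\Lambda w .
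\]
In the new matrix $Q$, all terms which involve $m$ or a derivative of $\chi$ are $O(1/\rho)$, uniformly in $\Lambda_0$. The other terms are diagonal. They differ from those of $Q(h_0)$ by $\chi\xi'\omega'$ in the first entry, and by $\chi(-\xi''-2\xi'/\rho)+O(|\xi'|\omega'+\xi'^2)$ in the other two. By \eqref{eq:bg}, for $\Lambda\geq\Lambda_0$,
\[
Q\geq(1-C\eps)\,w\diag(1,\Lambda,\Lambda)-O(1/\rho).
\]
This is nonnegative if we first take $\eps$ small and then $\Lambda_0$ large.
\end{proof}

The second operation smooths the axis.

\begin{lemma}\label{lem:smooth}
Let $(h,\Theta)$ be admissible with zero deficit. Then $h$ is a uniform limit of pairs $\tilde h$ such that $g(\tilde h,\Theta)$ is a smooth metric on $\R^3$ and $Q(\tilde h,\Theta)\geq-C$, with $C$ depending only on $\omega$.
\end{lemma}

\begin{proof}
Let $\tilde\rho:=\sqrt{\rho^2+\eps^2}$ and
\[
\tilde h:=h_0(\tilde\rho)-h_0(\eps)+m(t,\tilde\rho-\eps).
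\]
Its two components are smooth functions of $(t,\rho^2)$ which agree on the axis, so the metric is smooth. Clearly $\tilde h\to h$ uniformly as $\eps\to0$.

For $\omega_\eps:=\omega(\tilde\rho)$ and $\tilde\rho\leq\rho_0$ we have $\omega_\eps'\geq0$, $\omega_\eps'^2\leq(w/\Lambda)(\tilde\rho)$ and
\[
\omega_\eps''+\frac{\omega_\eps'}{\rho}=\frac{\rho^2}{\tilde\rho^2}\,2w(\tilde\rho)+\frac{2\eps^2}{\tilde\rho^2}\,(\Lambda w)(\tilde\rho)\geq2w(\tilde\rho).
\]
As in \eqref{eq:bg0}, it follows that $Q(h_0(\tilde\rho))\geq w(\tilde\rho)$.

The function $m(t,\tilde\rho-\eps)$ has bounded gradient, and it contributes $O(1/\tilde\rho)$ to \eqref{eq:lin}, uniformly in $\eps$. For the term $(\phi_t-\psi_t)/\rho$ this uses that the deficit vanishes and that $\tilde\rho-\eps\leq\rho$. By \eqref{eq:sum}, $Q(\tilde h)\geq w(\tilde\rho)-O(1/\tilde\rho)$. So there is $\sigma>0$ such that $Q(\tilde h,\Theta)\geq0$ whenever $\rho,\eps\leq\sigma$. On $\{\rho\geq\sigma\}$ we have $\tilde h\to h$ in $C^2$, and the claim follows.
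\end{proof}

The third operation inserts a \emph{twisted bubble}. It depends on a centre $t_0$ and on parameters $a\in(0,\frac1{100}]$ and $\delta,\lambda>0$. Set
\[
T:=\sqrt{\log(1/\lambda)},\qquad b:=\lambda e^{-2T}.
\]
We use the polar coordinates
\[
t-t_0=r\cos\vartheta,\qquad\rho=r\sin\vartheta,\qquad r=\lambda e^{s-T},
\]
and write $S:=\sin\vartheta$. Thus $|s|\leq T$ corresponds to $b\leq r\leq\lambda$. Let $\chi_T(s)\in[0,1]$ be a cut-off function, equal to $1$ for $|s|\leq T-1$ and to $0$ for $|s|\geq T$, with derivatives bounded independently of $T$. Define
\begin{equation}\label{eq:bubble}
\begin{gathered}
\zeta(s):=\frac{a\,\chi_T(s)}{\cosh(\delta^2s)},\qquad I(s):=\int_s^\infty\zeta,\\
k:=\big(I-\delta^2\zeta S,\ (1+6\delta^2)I-\delta\zeta S\big),\qquad\Theta_*:=\delta^2\,\upsilon(\delta^2s)\,\Upsilon(\vartheta)\,\d s .
\end{gathered}
\end{equation}
Here $\upsilon\in C_c^\infty((-1,1))$ is fixed with $\int\upsilon=2\pi$, and $\Upsilon\in C_c^\infty((0,\frac\pi2))$ is fixed with $\Upsilon=1$ on $[\frac\pi8,\frac{3\pi}8]$.

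The pair $k=(k_1,k_2)$ vanishes for $r\geq\lambda$ and is constant for $r\leq b$. Since $\delta^2I\leq\pi a$, for $\delta\leq1$ we have
\begin{equation}\label{eq:ksize}
|\nabla k|\leq Ca/r,\qquad|k_1-k_2|\leq20a,\qquad-6\pi a\leq k_1-k_2\leq0\ \text{ on the axis}.
\end{equation}

\begin{lemma}\label{lem:bubble}
Let $(h,\Theta)$ be admissible and let $a\in(0,\frac1{100}]$. If $\delta$ is small enough, and then $\lambda$ is small enough, then $(h+k,\Theta+\Theta_*)$ is admissible for every centre $t_0$. The same holds if we add finitely many bubbles whose centres are at mutual distance at least $4\lambda$.
\end{lemma}

\begin{proof}
The bubbles have disjoint supports, so it suffices to treat one. We take $\lambda$ so small that $\Theta=0$ on $\{\rho\leq\lambda\}$ and $T-1>\delta^{-2}$. Matrices are written in the frame associated with $(s,\vartheta,\theta)$.

\textbf{Step 1}. The curvature of $k$ for $|s|\leq T-1$. Let $A:=\delta^2\zeta$, $B:=\delta\zeta$ and $p:=1-\zeta$. Then $|\zeta'|\leq A$ and $|\zeta''|\leq\delta^2A$. In the coordinates $(s,\vartheta)$, the metric $g(k,0)$ has, up to additive constants,
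\[
\Phi=s+I-AS,\qquad W=s+(1+6\delta^2)I-BS+\log S .
\]
Hence
\[
\Phi_s=p-A'S,\quad W_s=p-6A-B'S,\quad\Phi_\vartheta=-A\cos\vartheta,\quad W_\vartheta=\Big(\frac1S-B\Big)\cos\vartheta .
\]
Substituting into \eqref{eq:ric}, we find, with absolute constants in the error terms,
\begin{align*}
r^2Q_{ss}&=2\zeta'+6pA+A\Big(\frac1S-2S\Big)+O(\delta A),\\
r^2Q_{\vartheta\vartheta},\ r^2Q_{33}&=1-p^2+B\Big(\frac2S-3S\Big)+O\Big(\frac AS\Big),\\
r^2Q_{s\vartheta}&=O\Big(\frac AS\Big).
\end{align*}
We have $6p-4>1$, $1-p^2\geq\zeta$ and $A=\delta B$. So for small $\delta$ the three diagonal entries are at least $A/S$, $B/S$ and $B/S$. The square of the mixed entry is $O(\delta AB/S^2)$. Therefore
\[
Q(k)\geq\frac1{2r\rho}\diag(A,B,B).
\]

\textbf{Step 2}. Adding $h$. For $|s|\leq T-1$ we have $|\nabla k|\leq C\zeta/r$. By \eqref{eq:near}, the error in \eqref{eq:sum} is then $o(1)\zeta/(r\rho)$ as $\lambda\to0$. Since $Q(h)\geq0$, for small $\lambda$ we get
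\begin{equation}\label{eq:room}
Q(h+k)\geq\frac1{4r\rho}\diag(A,B,B)\quad\text{for }|s|\leq T-1 .
\end{equation}
For $T-1\leq|s|\leq T$ we have $r|\nabla k|+r^2|\nabla^2k|\leq Ce^{-\delta^2T}$. Thus \eqref{eq:lin}, \eqref{eq:sum}, \eqref{eq:bg} and \eqref{eq:near} give
\[
Q(h+k)\geq\frac w2-\frac{Ce^{-\delta^2T}}{r\rho}.
\]
The function $\rho\Lambda^3$ is increasing near $0$, and here $\rho\leq r$ and $\log(1/r)\leq2T^2$. So $w\geq1/(8T^6r\rho)$, and $Q(h+k)\geq0$ for large $T$. For $|s|\geq T$ the matrix $Q$ is unchanged.

\textbf{Step 3}. Adding the twist. On the support of $\Theta_*$ we have $|s|\leq\delta^{-2}$ and $\zeta\geq a/2$, and $S$ is bounded below. There, for the metric $g(h+k,0)$ in the coordinates $(s,\vartheta)$, the quantities $|\nabla\Phi|$, $|\nabla W|$ and $e^{W-\Phi}$ are bounded independently of $\delta$ and of small $\lambda$.

By \eqref{eq:KK}, the twist changes the diagonal entries of $r^2Q$ by $O(\delta^4)$, and the entries $s3$ and $\vartheta3$ by $O(\delta^2)$. By \eqref{eq:room}, before the change $r^2Q\geq\frac a8\diag(\delta^2,\delta,\delta)$. Multiply on both sides by $\diag(\delta^{-1},\delta^{-1/2},\delta^{-1/2})$. The lower bound becomes $a/8$ and the change becomes $O(\delta^{1/2})$. So $Q\geq0$ if $\delta$ is small.
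\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\textbf{Step 1}. The construction. Let $a_j:=2^{-j}/100$ and $q_j:=6\pi a_j$, so that $q_{j-1}-6\pi a_j=q_j$. We define admissible pairs $(h^j,\Theta^j)$ with constant deficit $q_j$, together with families of intervals of length $b_j$ on the axis. We start from $h^0:=h_0-(0,q_0)$, $\Theta^0:=0$ and the single interval $[0,1]$, with $b_0=1$.

At stage $j\geq1$ we apply Lemma \ref{lem:bubble} with parameters $a_j$, $\delta_j\leq a_j$ and $\lambda_j$, and we let $T_j,b_j$ be the corresponding values of $T,b$. In each interval of generation $j-1$ we place $n_j:=\lfloor b_{j-1}/4\lambda_j\rfloor$ centres, at distance at least $4\lambda_j$ from each other and at least $2\lambda_j$ from the endpoints. The intervals of generation $j$ have length $b_j$ and these points as midpoints. By \eqref{eq:ksize}, the deficit now takes values in $[q_j,q_{j-1}]$. We reduce it to the constant $q_j$ by Lemma \ref{lem:edge}, with $\xi$ supported in $[0,\lambda_j]$.

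Let $M_j:=n_1\cdots n_j$. We take $\lambda_j$ so small that, in addition, $\Theta^{j-1}=0$ on $\{\rho\leq\lambda_j\}$ and
\begin{equation}\label{eq:choice}
\lambda_j\leq b_{j-1}/8,\qquad T_j\geq\delta_j^{-2}+j,\qquad M_jb_j\geq b_j^{1/j}.
\end{equation}
The last condition can be met because $M_jb_j\geq\frac18M_{j-1}b_{j-1}e^{-2T_j}$ and $T_j=o(\log(1/\lambda_j))$.

Let $\mathcal C$ be the Cantor set defined by the intervals, and let $\nu$ give mass $1/M_j$ to each interval of generation $j$. An interval of length $\ell\in[b_j,b_{j-1})$, $j\geq2$, has $\nu$-measure at most
\[
C\,\frac{1+\ell/\lambda_j}{M_j}\leq\frac C{M_j}+\frac{C\ell}{M_{j-1}b_{j-1}}\leq C\ell^{1-1/(j-1)} .
\]
So $\mathcal C$ has Euclidean Hausdorff dimension $1$.

\textbf{Step 2}. The limit space. Stage $j$ only changes the metric on $\{\rho\leq\lambda_j\}$. Hence off the axis the metrics $g(h^j,\Theta^j)$ stabilize to a smooth metric $g=g(h,\Theta)$, with $h=(\phi,\psi)$. We claim that there is a bounded nondecreasing function $\eps(\rho)$, tending to $0$ as $\rho\downarrow0$, such that for all $j$ and $t$
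\begin{equation}\label{eq:unif}
\begin{gathered}
\rho|\nabla\phi^j|+\rho|\Theta^j|\leq\eps(\rho),\qquad|\phi^j-\psi^j|\leq\eps(\rho)+q_j,\\
\phi^j(t,\rho)\geq\phi^j(t,\rho')-\eps(\rho')\quad\text{for }\rho\leq\rho' .
\end{gathered}
\end{equation}
For the first bound, note that $\rho\omega'\to0$ and that stage $i$ contributes at most $Ca_i\min\{1,\rho/b_i\}$. For the second, note that the stages after $i$ change $\phi-\psi$ by at most $Ca_i$ in total, while $\phi^i-\psi^i\to q_i$ uniformly as $\rho\downarrow0$ for each fixed $i$. For the third, note that $-\omega$ and the functions $I$ are nonincreasing in $\rho$, and that the remaining term $\delta_i^2\zeta S$ in \eqref{eq:bubble} is at most $a_i\min\{1,\rho/b_i\}$.

In particular $-C\leq\phi^j\leq C+\frac12\log^+(1/\rho)$. We apply Lemma \ref{lem:edge} with $\chi\equiv q_j$, and then Lemma \ref{lem:smooth}. This gives smooth rotationally invariant metrics $g_j$ on $\R^3$ which are $(1+Ca_j)$-bi-Lipschitz to $g(h^j,\Theta^j)$ and have a uniform lower Ricci bound.

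By \eqref{eq:unif}, $g_j$ is uniformly comparable to $e^{2\phi^j}g_E$, where $g_E$ is the Euclidean metric. So $g_j$ is complete, and its distance satisfies
\[
C^{-1}|y-z|\leq\d_j(y,z)\leq C\big(|y-z|+|y-z|^{1/2}\big).
\]
For the upper bound, points close to the axis are first moved radially outwards. A subsequence of $\d_j$ thus converges locally uniformly to a rotationally invariant distance $\d$ with the same bounds. Off the axis, $\d$ agrees locally with the distance of $g$. Hence $X:=(\R^3,\d)$ is a noncollapsed Ricci limit space. By volume convergence \cite{CC97} and stability, $(X,\d,\HH^3)$ is an $\RCD(K,3)$ space for some $K$. Moreover $\dim_\HH\mathcal C\geq1$ in $X$.

\textbf{Step 3}. All points are regular. Let $x$ be the point of the axis with coordinate $t_*$, and set $\mathsf r(\ell):=\ell e^{\phi(t_*,\ell)}$. This function is continuous and tends to $0$ with $\ell$. Fix $R\geq1$, and consider the cylinder $\{|t-t_*|\leq R\ell,\ \rho\leq R\ell\}$. On it, for $j$ large depending on $\ell$, \eqref{eq:unif} gives $g_j=(1+o(1))e^{2\phi^j}g_E$ and
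\[
-o(1)\leq\phi^j(t,\rho)-\phi(t_*,\ell)\leq o(1)\big(1+\log(R\ell/\rho)\big),
\]
where $o(1)\to0$ as $\ell\downarrow0$. The first inequality bounds from below the length of every curve in the cylinder. The second bounds from above the length of radial segments and of curves which stay away from the axis. Since $R$ is arbitrary, we obtain
\begin{equation}\label{eq:blow}
\frac{\d(x+\ell y,\,x+\ell z)}{\mathsf r(\ell)}\longrightarrow|y-z|\quad\text{as }\ell\downarrow0,
\end{equation}
locally uniformly in $y,z\in\R^3$. As $X$ is a length space, every tangent cone at $x$ is $\R^3$. Off the axis this is clear.

\textbf{Step 4}. Directions of geodesics. Let $t_*\in\mathcal C$. Assume by contradiction that $\lim_{\tau\downarrow0}c_{\gamma,\eta}(\tau,\tau)$ exists for all geodesics $\gamma,\eta$ issuing from $x$. By \eqref{eq:blow}, $|\gamma_\tau-x|/|\eta_\tau-x|\to1$, and the Euclidean angle between $\gamma_\tau-x$ and $\eta_\tau-x$ converges.

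Let $\vartheta(y)\in[0,\pi]$ be the Euclidean polar angle of $y-x$, measured from the axis. Taking for $\eta$ the rotation of $\gamma$ by $\pi$, we see that $\sin\vartheta(\gamma_\tau)$ converges. By continuity, $\vartheta(\gamma_\tau)$ has a limit $\vartheta_\gamma$.

We claim that the numbers $\vartheta_\gamma$ are dense in $[0,\pi]$. If not, there is a sector $\Sigma=\{\vartheta\in U\}$, with $U$ a nonempty open interval, which every geodesic from $x$ avoids for small times. By \eqref{eq:blow} and doubling, there is $c>0$ with $\HH^3(B_r(x)\setminus\Sigma)\leq(1-c)\HH^3(B_r(x))$ for small $r$.

Contract $B_R(x)$ towards $x$ along geodesics by a factor $\mu\downarrow0$. Each point eventually lands outside $\Sigma$. The measure contraction property and Fatou's lemma give
\[
\HH^3(B_R(x))\leq(1+o_R(1))\liminf_{\mu\downarrow0}\mu^{-3}\,\HH^3(B_{\mu R}(x)\setminus\Sigma),
\]
where $o_R(1)\to0$ as $R\downarrow0$. Since $r^{-3}\HH^3(B_r(x))$ has a positive finite limit, this is impossible for small $R$. The claim is proved.

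\textbf{Step 5}. The contradiction. Choose geodesics $\gamma,\eta$ from $x$ with $\vartheta_\gamma\in(\frac\pi8,\frac{3\pi}8)$ and $\vartheta_\eta\in(\frac\pi2,\pi)$. For small $\tau>0$ they avoid the axis, so they are geodesics of $g$. Their angular momentum $g(\dot\gamma,\partial_\theta)$ is constant and bounded by $e^\psi\rho$, which tends to $0$ at $x$. Hence it vanishes. That is, $\d\theta=-\Theta$ along both curves.

Consider the bubble of generation $j$ whose interval contains $t_*$, and its annulus $\{|s|\leq\delta_j^{-2}\}$. By \eqref{eq:choice}, the inner radius of this annulus is at least $e^jb_j$, while $x$ is within $b_j$ of the centre. So on the annulus the polar coordinates of the bubble and those centred at $x$ agree up to errors tending to $0$.

For large $j$, let $J_j$ be a time interval during which $\gamma$ crosses the annulus from its inner to its outer boundary. During $J_j$ both curves stay in the region $\{r<\lambda_j,\ \rho>\lambda_{j+1}\}$, where $\Theta$ is the twist $\Theta_*$ of this single bubble. Along $\eta$ we have $\Upsilon=0$, so $\theta(\eta_\tau)$ is constant. Along $\gamma$ we have $\Upsilon=1$, so $\theta(\gamma_\tau)$ changes by $-\int\upsilon=-2\pi$.

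Thus $\cos(\theta(\gamma_\tau)-\theta(\eta_\tau))$ takes both values $\pm1$ on each $J_j$, and the intervals $J_j$ tend to $0$. The cosine of the Euclidean angle between $\gamma_\tau-x$ and $\eta_\tau-x$ equals
\[
\cos\vartheta_\gamma\cos\vartheta_\eta+\sin\vartheta_\gamma\sin\vartheta_\eta\,\cos\big(\theta(\gamma_\tau)-\theta(\eta_\tau)\big)+o(1),
\]
so it has no limit. This contradicts the assumption of Step 4.

The one-variable cosine formula therefore fails at every point of $\mathcal C$. For $N\geq3$, the product $X\times\R^{N-3}$ is a noncollapsed Ricci limit space with only regular points. In it the formula fails on $\mathcal C\times\R^{N-3}$, which has dimension at least $N-2$. Theorem \ref{thm:B} gives the opposite inequality. \qed

\begin{remark}
The exponent $\alpha$ obtained in Theorem \ref{thm:A} is explicit, but we do not claim that it is optimal. We also do not know whether $\HH^{N-2}(\Bad(X))=0$ for every noncollapsed $\RCD(K,N)$ space, and our arguments say nothing about the case $N=\infty$.
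\end{remark}

\end{document}
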